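# Separation Logic Beyond Bounded Treewidth: Deciding Entailment by Counting Parses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a decision procedure for entailments between user-defined inductive predicates on heaps of unbounded treewidth. Any number of data structures may be overlaid on the same cells, negation needs no guard, and the rules need not be established. One group of fields may hold an arbitrary structure of bounded treewidth. All other predicates must be *local*: their recursive calls receive only the current cell and global parameters. A local predicate that is negated, or occurs in the consequent, may be nondeterministic as long as its ambiguity is bounded. We show that neither locality nor bounded ambiguity can be dropped.

We also prove that equivalence of unambiguous symbolic heaps is decidable for all progressing and connected rules, a class with an undecidable entailment problem. Both results follow from an algorithm that decides polynomial identities between numbers of parses. They answer the two questions with which Matheja, Pagel and Zuleger conclude their work on guarded separation logic.

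## 1 Introduction

Verifiers based on separation logic describe data structures by systems of inductive definitions (SIDs) and reduce correctness to entailments between them. Entailment is undecidable in general. Iosif, Rogalewicz and Šimáček [12] made it decidable by three conditions on the rules: progress, connectivity and establishment. Matheja, Pagel and Zuleger [19] gave a doubly-exponential algorithm for this class and extended it to *guarded* separation logic, which adds conjunction and restricted forms of negation and the magic wand. Echenim, Iosif and Peltier [7, 8] weakened establishment, and showed that it cannot simply be removed [9].

These positive results share one foundation. If an entailment fails, then it fails on a heap whose treewidth is bounded by the size of the largest rule and the number of variables. This excludes *overlaid* structures, such as a scheduler that keeps each request both in a search tree and in a queue [16]. The two orders are unrelated, so the heap can contain large grids, and a part of the tree can have arbitrarily many dangling pointers.

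Matheja, Pagel and Zuleger end with two questions. Does the result without establishment lift to guarded separation logic? Does decidability depend on a bound on the number of dangling pointers? We answer both in the negative.

**The overlay fragment.** We consider formulas built with $*$, $\wedge$, $\vee$ and unguarded $\neg$. Predicates that only inspect a chosen set of *backbone* fields may be any progressing and connected predicates, provided that this part of the heap has bounded treewidth. Predicates that inspect other fields must be local, as in [13], but need not be established. Lists, doubly-linked lists, nested lists and trees with parent pointers are local. Local predicates may share cells and pointers with one another and with the backbone.

**Entailment checking by counting.** Let $\#\psi$ be the number of ways in which a heap satisfies $\psi$. Suppose that $\#\psi\le m$ on the models of $\varphi$, and let $g_\varphi$ be a function that is non-zero exactly on these models. Then

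$$\varphi\models\psi \quad\text{iff}\quad g_\varphi\cdot(1-\#\psi)(2-\#\psi)\cdots(m-\#\psi)\ \text{ is identically zero.}$$

We decide such identities by summing their squares over a sufficient family of heaps, size by size. The resulting sequence satisfies a computable linear recurrence, so finitely many terms determine whether it vanishes.

**Contributions.**

- Entailment in the overlay fragment is decidable (Theorem 10.2). In particular, satisfiability is decidable for arbitrary nestings of $*,\wedge,\vee,\neg$ over deterministic local predicates (Corollary 10.3).
- For all progressing and connected SIDs, it is decidable whether two symbolic heaps have the same number of parses on every heap. Hence equivalence of unambiguous symbolic heaps is decidable (Theorem 10.4).
- Without locality, one conjunction of non-established predicates already makes satisfiability undecidable (Theorem 5.1). With locality, entailment is undecidable for consequents of linear ambiguity (Theorem 5.2).

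We do not treat the magic wand, and we prove no elementary complexity bound.

Overlaid structures have been studied for fixed families of list predicates [10], and Peltier, Petitjean and Sighireanu [20] study satisfiability for overlaid symbolic heaps. The closest results in logic concern two-variable fragments. Charatonik and Witkowski [5] decide finite satisfiability with counting and two forests. Kotek, Veith and Zuleger [15] combine two-variable logic with monadic second-order logic (MSO) on a reduct of bounded treewidth. Jeż, Michaliszyn and Witkowski [14] recently handled any number of successor relations. These results decide whether some overlay exists. Refuting a nondeterministic predicate instead requires that *no* spanning tree of the heap is a parse, and this is where we need cancellation between counts.

Our tools have precedents. Counting is a classical method for unambiguous automata [21], and has been used with registers [2] and with holonomic series [3]. Lemma 7.3 is the triangularity argument of Lovász [18]. The signs of Section 8 are those of the Grassmann proof of the matrix-tree theorem [1]; that theorem is used in [4] to count models with one tree. Gessel [11] proved that counts of regular graphs are holonomic. Lemma 8.5 follows Lipshitz [17] and Zeilberger [24], with a device of Wegschaider [23]. The colouring in Section 9 is adapted from [15].

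**Organization of the article.** Sections 2 and 3 fix the logic, and Section 4 defines the fragment. Section 5 contains the undecidability proofs, and Section 6 outlines the method. Sections 7 to 9 develop the identity test. Section 10 derives the decision procedures.

## 2 Notation

We write $[n]$ for $\{1,\dots,n\}$ and $[\Theta]$ for the truth value, 0 or 1, of a statement $\Theta$. Sequences are set in bold. For $e\in\mathbb N^q$ we write $y^e=\prod_i y_i^{e_i}$, $e!=\prod_i e_i!$ and $|e|=\sum_i e_i$, and we compare such vectors componentwise.

We use one classical theorem: an MSO formula over finite, ordered, labelled binary trees can be effectively translated into an equivalent deterministic bottom-up tree automaton [22].

## 3 Separation Logic with Inductive Definitions

### 3.1 States and formulas

Let $\mathit{Loc}$ be an infinite set of locations and $\mathit{Val}=\mathit{Loc}\uplus\{\mathsf{nil}\}$. Fix a number $k$ of fields and a finite set $\mathbf x$ of variables. A *state* $(s,h)$ consists of a stack $s:\mathbf x\to\mathit{Val}$ and a finite partial function $h:\mathit{Loc}\rightharpoonup\mathit{Val}^k$. The elements of $\operatorname{dom}h$ are the *cells*. We put $s(\mathsf{nil})=\mathsf{nil}$ and count $\mathsf{nil}$ among the *stack values*.

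Terms are variables and $\mathsf{nil}$. Formulas are given by

$$\varphi::=\mathsf{emp}\mid\mathsf{true}\mid t=t'\mid t\ne t'\mid P(\mathbf t)\mid\varphi*\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\neg\varphi .$$

The connectives have their usual meaning. As in [19], equalities and disequalities hold only on the empty heap. A points-to assertion is treated as a call of a predicate with one rule. A *symbolic heap* is a separating conjunction of calls, equalities and disequalities.

### 3.2 Rules and parses

An SID is a finite set of rules

$$P(x,\mathbf x')\Leftarrow\exists y_1,\dots,y_k,\mathbf e.\ \ x\mapsto(y_1,\dots,y_k)\ *\ \pi\ *\ \mathop{\ast}_{i\in I}Q_i(y_i,\mathbf t_i),\tag{1}$$

where $I\subseteq[k]$, and $\pi$ is a separating conjunction of equalities and disequalities. Every progressing and connected SID with records of length $k$ can be written in this form. We do not assume establishment, so an existential variable need never be allocated. In examples we put terms directly into the record, and write $\_$ for an existential variable that occurs only once.

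**Definition 3.1 (Shapes and parses).** Let $A=P(t_1,\dots,t_n)$ be a call, $s$ a stack and $V\subseteq\mathit{Loc}$ a finite set. A *shape* of $A$ is a rooted tree whose nodes are distinct elements of $V$. Each node $a$ is labelled with a rule $\lambda(a)$. The root is $s(t_1)$ and carries a rule of $P$. A node with rule (1) has one child for each $i\in I$, which carries a rule of $Q_i$.

A heap $h$ with domain $V$ *realizes* the shape if the variables of $\lambda(a)$ can be given values, at every node $a$, such that

- $x=a$, $y_i=h(a)_i$ for all $i\in[k]$, and $\pi$ holds;
- the parameters equal the arguments of the call that $a$ unfolds.

A *parse* of $A$ in $(s,h)$ is a realized shape. Its *footprint* is its set of nodes.

A parse is determined by its labelling $\lambda$, because the children can be read off the heap. We have $(s,h)\models A$ iff $A$ has a parse with footprint $\operatorname{dom}h$; this is the usual least-fixed-point semantics. We write $N_A(s,h)$ for the number of parses of $A$ with any footprint.

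**Definition 3.2 (Witnesses).** For negation-free $\psi$, the number $\#\psi(s,h)$ is defined as follows. For a call, it is the number of parses with footprint $\operatorname{dom}h$. For other atoms, it is the truth value. Further,

$$\#(\psi\wedge\psi')=\#\psi\cdot\#\psi',\qquad \#(\psi\vee\psi')=\#\psi+\#\psi',$$

$$\#(\psi*\psi')(s,h)=\sum_{h=h_1\uplus h_2}\#\psi(s,h_1)\cdot\#\psi'(s,h_2).$$

We call $\psi$ *unambiguous* if $\#\psi\le1$ on all states.

Thus $(s,h)\models\psi$ iff $\#\psi(s,h)>0$.

## 4 The Overlay Fragment

### 4.1 Local calls and backbone calls

**Definition 4.1 (Local).** A rule is *local* if it has the form

$$P(x,p,\mathbf z)\Leftarrow\exists\mathbf y.\ x\mapsto\mathbf y\ *\ \pi\ *\ \mathop{\ast}_{i\in I}Q_i(y_i,x,\mathbf z).$$

A call is local if all rules reachable from it are local.

So $p$ is the parent of the current cell and $\mathbf z$ are global parameters. The constraint $\pi$ may compare any two of $x,p,\mathbf y,\mathbf z,\mathsf{nil}$. Local rules are *deterministic* if distinct rules of one predicate have incompatible constraints $\pi$. In that case $N_A\le1$, by induction from the root.

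**Definition 4.2 (Backbone).** Fix a set $B\subseteq[k]$. A call is a *backbone call* if, in every rule reachable from it, each $y_i$ with $i\notin B$ occurs only in the record.

The *backbone* of a state is the following relational structure. Its universe consists of the cells, the stack values and the values $h(a)_i$ with $i\in B$. It has unary relations for the cells, for $\mathsf{nil}$ and for each variable, and a binary relation for each field in $B$.

**Definition 4.3 (Overlay query).** An *overlay query* consists of an SID, a set $B$, a number $w$ and formulas $\varphi,\psi$ such that:

- **(A1)** every call in $\varphi$ and $\psi$ is a local call or a backbone call;
- **(A2)** the backbone of every model of $\varphi$ has treewidth at most $w$;
- **(A3)** if $A$ occurs under a negation in $\varphi$ and is not a backbone call, then $N_A$ is bounded;
- **(A4)** $\psi$ is negation-free, and $\#\psi$ is bounded on the models of $\varphi$.

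Condition (A2) holds with $w=0$ if $B=\emptyset$. It also holds, for a computable $w$, if $\varphi$ has a conjunct that is a symbolic heap of backbone calls whose rules are established once the other fields are deleted [12].

Satisfiability is the special case where $\psi$ is $\mathsf{nil}\neq\mathsf{nil}$. A consequent that meets (A3) instead of (A4) can be negated and moved into $\varphi$. With $B=[k]$, the fragment therefore contains guarded separation logic without wand and septraction, for records of a fixed length.

### 4.2 Examples

**Example 4.4.** Let the fields be left, right, next and previous, and let $B=\emptyset$.

$$\begin{aligned}
\mathsf{tree}(x,p)&\Leftarrow x\mapsto(\mathsf{nil},\mathsf{nil},\_,\_)\\
\mathsf{tree}(x,p)&\Leftarrow\exists l,r.\ x\mapsto(l,r,\_,\_)*\mathsf{tree}(l,x)*\mathsf{tree}(r,x)\\
\mathsf{dll}(x,p)&\Leftarrow x\mapsto(\_,\_,\mathsf{nil},p)\\
\mathsf{dll}(x,p)&\Leftarrow\exists y.\ x\mapsto(\_,\_,y,p)*\mathsf{dll}(y,x)\\
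\mathsf{path}(x,p,z)&\Leftarrow x\mapsto(\_,\_,\_,\_)*x=z\\
\mathsf{path}(x,p,z)&\Leftarrow\exists y.\ x\mapsto(y,\_,\_,\_)*\mathsf{path}(y,x,z)\\
\mathsf{path}(x,p,z)&\Leftarrow\exists y.\ x\mapsto(\_,y,\_,\_)*\mathsf{path}(y,x,z)
\end{aligned}$$

The entailment

$$\mathsf{tree}(r,\mathsf{nil})\wedge\mathsf{dll}(u,\mathsf{nil})\ \models\ \mathsf{path}(r,\mathsf{nil},u)*\mathsf{true}$$

says that the head of the queue can be found by descending in the tree. On arbitrary heaps, $\mathsf{path}$ has unboundedly many parses. On models of the antecedent it has exactly one, so this is an overlay query.

**Example 4.5 (Large treewidth is unavoidable).** Number the vertices of the $n\times n$ grid from $1$ to $n^2$. Let $\sigma_1$ list these numbers by snaking through the rows, and $\sigma_2$ by snaking through the columns.

For $j=1,2$, let $R_j(x_j,\mathsf{nil})$ describe a list of $n^2$ cells along field $j$, ignoring field $3-j$. Its $t$-th cell owns a list of length $\sigma_j(t)$ along field 3. This needs only deterministic local rules of constant size.

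The formula $R_1(x_1,\mathsf{nil})\wedge R_2(x_2,\mathsf{nil})$ is satisfiable, and each of its models contains the grid. The first half of the row list has $\Omega(n)$ dangling pointers into the second half. So neither quantity can be bounded by the rule size and the number of variables.

## 5 Beyond the Overlay Fragment: Undecidability Proofs

We reduce from Post's correspondence problem. Fix pairs $(w_{1,i},w_{2,i})$, for $i\in[m]$, of non-empty words over the alphabet $[m]$. Cells have four fields: next, tag and two pointers. Tags are values of the parameters $z_1,\dots,z_m$, which we pass unchanged and omit from calls. Let $\delta$ be the symbolic heap stating that they are pairwise distinct.

**Theorem 5.1.** *Satisfiability of a conjunction of two symbolic heaps is undecidable for progressing and connected SIDs, even if no rule contains an equality or a disequality.*

*Proof.* For the suffixes of the given words, define

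$$W_c(x,e)\Leftarrow x\mapsto(e,z_c,\mathsf{nil},\mathsf{nil}),\qquad W_{cw}(x,e)\Leftarrow\exists y.\ x\mapsto(y,z_c,\mathsf{nil},\mathsf{nil})*W_w(y,e),$$

where $c$ is a letter and $w$ is non-empty. For each $i\in[m]$, add the rules

$$\begin{aligned}
S_1(x,b)&\Leftarrow x\mapsto(\mathsf{nil},z_i,b,\_)*W_{w_{1,i}}(b,\mathsf{nil}),\\
S_1(x,b)&\Leftarrow\exists y,e.\ x\mapsto(y,z_i,b,\_)*W_{w_{1,i}}(b,e)*S_1(y,e).
\end{aligned}$$

Define $S_2$ in the same way, using the words $w_{2,i}$ and exchanging the last two fields.

In a model of $(S_1(x,b)*\delta)\wedge S_2(x,b)$, the list from $x$ spells a sequence $i_1\dots i_n$. The list from $b$ spells both $w_{1,i_1}\cdots w_{1,i_n}$ and $w_{2,i_1}\cdots w_{2,i_n}$. Conversely, a solution yields a model in which the two pointers of the $t$-th index cell mark the beginnings of the two $t$-th factors. ∎

Rules without equalities and disequalities meet the restriction of [7], and the formula uses only connectives of guarded separation logic. So the result of [7] does not lift, which answers the first question of [19]. Taking $B=\emptyset$ or $B=[4]$ shows that neither (A1) nor (A2) can be dropped.

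**Theorem 5.2.** *Entailment $\varphi\models\psi$ is undecidable for negation-free formulas over local calls, even if $\#\psi\le2\,|\operatorname{dom}h|$ on all models of $\varphi$.*

*Proof.* We omit the parent parameter. Let $\mathsf{ls}$ describe a non-empty, nil-terminated list along the first field, ignoring the other fields.

Obtain $L_j(x)$ from $S_j$ by no longer passing $b$ and $e$. The start of each factor is now an existential variable. The last pointer of a factor is an arbitrary non-nil value, except in the last factor, where it is $\mathsf{nil}$. These rules are local. Put

$$\varphi=(\mathsf{ls}(x)*\mathsf{ls}(b)*\delta)\wedge L_1(x)\wedge L_2(x).$$

A model of $\varphi$ consists of an index list and a word list. For each $j$, the $j$-th pointers of the index cells partition the word list into segments. A cell with tag $z_i$ owns a segment spelling $w_{j,i}$, and only the segment of the last index cell ends in $\mathsf{nil}$. The segments may still be out of order.

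Let $E_j(x)$ be the local predicate that walks along the index list and stops at some cell $a$, with tag $z_i$ say. There it allocates the first $|w_{j,i}|+1$ cells of the list at the $j$-th pointer of $a$. It also allocates the successor $a'$ of $a$, and the target of the $j$-th pointer of $a'$.

These cells exist and are distinct iff $a$ is not last and the segment of $a'$ does not immediately follow that of $a$. Hence the models of $\varphi$ that violate

$$\psi=(E_1(x)*\mathsf{true})\vee(E_2(x)*\mathsf{true})$$

are those in which both families of segments are in order. Such a model exists iff the instance has a solution. A witness of $\psi$ is determined by $j$ and $a$. ∎

## 6 Towards a Counting Argument

This section is informal.

**First attempt: a finite abstraction.** The types of [19] record how a part of the heap interacts with the rest through boundedly many pointers. By Example 4.5, there is no such bound here.

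**Second attempt: rewiring.** One could guess how many cells of each kind occur, connect them arbitrarily, and remove unwanted cycles by exchanging pointers. But an exchange that repairs one structure can break another, and global obstructions exist. Link two sets of $n$ cells by bijections $\alpha_1,\alpha_2,\alpha_3$, and require $\alpha_1^{-1}\alpha_2$, $\alpha_2^{-1}\alpha_3$ and $\alpha_3^{-1}\alpha_1$ to be $n$-cycles. Any two requirements can be met. All three force $n$ to be odd, since the three signs multiply to 1. Rewiring also gives no control over the parses of the consequent.

**Third attempt: counting.** The only global condition on a local parse is that following parents never leads into a cycle. Inclusion–exclusion over cycles expresses this condition by signs, and anticommuting variables make the signs local. Counts can be subtracted, which gives negation. The proof has three steps:

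1. A function that is not identically zero is non-zero on a *generic* heap. Such a heap is the union of a graph of bounded treewidth and a graph of bounded degree (Section 7).
2. Weighted counts of acyclic assemblies of finitely many tiles can be tested for zero (Section 8).
3. The sum of the squared function over encodings of these heaps is such a count (Section 9).

## 7 Counting Functions and Generic Heaps

### 7.1 Shapes as systems of equations

Fix $s$, $V$ and a shape. A *slot* is a pair $(a,i)\in V\times[k]$; a heap gives it the value $h(a)_i$.

Form a graph whose vertices are the slots, the elements of $V$, the stack values, and the pairs $(a,v)$ where $v$ is a variable of $\lambda(a)$. Join two vertices whenever Definition 3.1, or an equality in some $\pi$, directly requires them to be equal. Call the connected components *classes*. A class is *determined* if it contains a slot or a value.

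Undetermined classes can be given distinct fresh values. So $h$ realizes the shape iff

- **(R1)** all slots and values in a class agree under $h$; and
- **(R2)** the two sides of each disequality lie in different classes, which have different values if both are determined.

**Lemma 7.1.** *For a backbone call $A$, one can compute an MSO formula over the backbone stating that a labelling is a parse of $A$.*

*Proof.* The labelling and the backbone fields determine the children, and being a tree is MSO-definable. Slots outside $B$ impose no condition. The rest of the graph lives on finitely many copies of the universe and has definable edges. Its components, and hence (R1) and (R2), are definable. ∎

This is essentially the translation of [12].

Now write each condition $u\neq v$ of (R2) as $1-[u=v]$ and multiply out. The indicator of "$h$ realizes the shape" becomes an integer combination of indicators of systems of equations between slots and values. Each system arises by turning some disequalities between determined classes into equalities. We call these the *systems of the shape*.

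### 7.2 Counting functions

**Definition 7.2.** A *counting term* consists of local calls $A_1,\dots,A_r$ and an MSO formula $\mu$ over the backbone. The free variables of $\mu$ are set variables encoding labellings $\lambda_1,\dots,\lambda_r$, and further set variables $\mathbf Y$.

The value of the term on a state is the number of tuples $(\lambda_1,\dots,\lambda_r,\mathbf Y)$ that satisfy $\mu$ and in which each $\lambda_j$ is a parse of $A_j$. A *counting function* is a rational linear combination of counting terms.

Counting functions contain the constants and are closed under sums. They are also closed under products: concatenate the calls, and conjoin the formulas on disjoint variables.

### 7.3 Generic heaps

Let $S$ be a finite set of slots and $D$ a finite set of values. Consider systems of equations between elements of $S\cup D$. A solution $g:S\to\mathit{Val}$ of a system is *generic* if it makes two elements of $S\cup D$ equal only when the system implies this. Every satisfiable system has a generic solution.

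**Lemma 7.3.** *Let $f:\mathit{Val}^S\to\mathbb Q$ be a linear combination of indicators of systems. If $f\neq0$, then $f(g)\ne0$ for a generic solution $g$ of one of these systems.*

*Proof.* Discard the unsatisfiable systems. Identify each remaining one with the equivalence relation that it generates on $S\cup D$, and collect coefficients. Choose an inclusion-minimal relation $E$ with coefficient $c_E\ne0$. A generic solution $g$ of $E$ satisfies exactly the relations contained in $E$. So $f(g)=c_E$. ∎

The *graph* of a state has the cells, the stack values and the stored values as vertices. Its edges are the pairs $\{a,h(a)_i\}$ with $a\ne h(a)_i$. A state is *$(w',\Delta)$-sparse* if its edges can be partitioned into two graphs $H$ and $O$ such that $H$ contains the backbone edges and has treewidth at most $w'$, and $O$ has degree at most $\Delta$.

**Lemma 7.4.** *Let $f$ be a counting function with at most $r$ calls per term. If $f$ is non-zero on a state whose backbone has treewidth at most $w$, then it is non-zero on a $(w+|\mathbf x|+2,\ r(k+1))$-sparse state.*

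*Proof.* Fix the stack, the cells and the backbone fields of the given state. Let $D$ be the universe of its backbone, and let $S$ consist of the slots outside $B$.

The formulas $\mu$ do not depend on the values of $S$. So each term is a sum, over a fixed set of tuples of shapes and sets $\mathbf Y$, of the indicator that all the shapes are realized. By Section 7.1 and Lemma 7.3, $f$ is non-zero on a generic solution of a union of systems of at most $r$ shapes.

Since the rules are local, this union is generated by equations of two kinds. The first kind relates two slots of the same cell $a$. The second relates a slot of $a$ to one of the following values:

- the cell $a$ itself, or its parent or a child in one of the shapes;
- a stack value;
- the value of a backbone field of $a$.

In a generic solution, each slot of $a$ therefore holds one of these values, or a value outside $D$ that no other cell stores.

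Let $O$ consist of the non-backbone edges that join neighbours in one of the shapes. Its degree is at most $r(k+1)$. Every other edge is a backbone edge, leads to a pendant vertex, or meets one of the at most $|\mathbf x|+1$ stack values. These edges form a graph of treewidth at most $w+|\mathbf x|+2$. ∎

## 8 Acyclic Assemblies

**Definition 8.1 (Tile system).** A *tile system* has finitely many *cable types*. A cable type $d$ has two ends, $d^+$ and $d^-$, and a finite set of *lanes*, each directed from one end to the other.

The system also has finitely many *tiles*. A tile has a sequence of *ports*, each labelled with an end of a cable type. At a port, the lanes directed towards that end are *inputs* of the tile, and the others are *outputs*. The tile has a partial function from its inputs to its outputs. Some tiles are *root tiles*, and each of these carries a rational weight.

An *assembly of size $n$* consists of a root tile $t_0$, non-root tiles $t_1,\dots,t_n$ and, for each $d$, a bijection between their $d^+$-ports and their $d^-$-ports. A matched pair of ports is a *cable*. The functions of the tiles define a partial function on the lanes of all cables, called the *flow*. The assembly is *acyclic* if the flow has no cycle.

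Let $s_n$ be the sum of the weights of $t_0$ over all acyclic assemblies of size $n$. The aim of this section is the following theorem.

**Theorem 8.2.** *Given a tile system, it is decidable whether $s_n=0$ for all $n$.*

### 8.1 Making acyclicity local

A *marking* of an assembly is a union $X$ of cycles of the flow. Write $\operatorname{cyc}X$ for their number. Cycles of a partial function are disjoint, so

$$\sum_X(-1)^{\operatorname{cyc}X}=[\text{the assembly is acyclic}].\tag{2}$$

A *marked type* is a pair $\delta=(d,S)$, where $S$ is a set of lanes of $d$. It is *odd* or *even* according to $|S|$. A *marked tile* is a tile with a set of marked lanes at each port, such that its function restricts to a bijection from the marked inputs to the marked outputs. An assembly with a marking is the same thing as an assembly of marked tiles in which cables join ports of equal marked type.

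Let $\mathcal A$ be the $\mathbb Q$-algebra with generators $z_\delta,\bar z_\delta$ for all marked types $\delta$. Generators of even type commute with everything. Generators of odd type anticommute with one another and square to zero. The monomials $\prod_\delta z_\delta^{a_\delta}\bar z_\delta^{b_\delta}$, with exponents at most 1 for odd $\delta$, form a basis. Define a linear functional on this basis by

$$\mathbb E\Big(\prod_\delta z_\delta^{a_\delta}\bar z_\delta^{b_\delta}\Big)=[a=b]\cdot a!\,.$$

A *pairing* of a word $W$ over the generators is, for each $\delta$, a bijection between the occurrences of $z_\delta$ and those of $\bar z_\delta$. Rearrange $W$ into consecutive pairs $z_\delta\bar z_\delta$ accordingly. The *sign* of the pairing is the sign of the permutation that this induces on the odd occurrences. It does not depend on the order of the pairs. The next lemma is Wick's formula.

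**Lemma 8.3.** *$\mathbb E(W)$ is the sum of the signs of all pairings of $W$.*

*Proof.* Swapping two adjacent letters negates both sides if both letters are odd, and changes neither side otherwise. If an odd generator occurs twice, make the two occurrences adjacent and swap them. The word is unchanged, so both sides are zero.

Otherwise, sort $W$ into a basis monomial. If $a\ne b$, there is no pairing. If $a=b$, there are $a!$ pairings, all of sign $+1$. ∎

**Lemma 8.4.** *One can compute $R,P\in\mathcal A$ such that $s_n=\mathbb E(RP^n)$ for all $n$.*

*Proof.* Take an assembly with marking $X$ and flow $F$. For each $\ell\in X$, introduce anticommuting symbols $o_\ell$ and $i_\ell$. They are placed at the ports where $\ell$ is an output and an input, respectively.

For a single cycle $\ell_1,\dots,\ell_m$, moving the last symbol to the front gives

$$i_{\ell_1}o_{\ell_2}\,i_{\ell_2}o_{\ell_3}\cdots i_{\ell_m}o_{\ell_1}=-\,o_{\ell_1}i_{\ell_1}\cdots o_{\ell_m}i_{\ell_m}.$$

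Products of two symbols commute with one another, so

$$\prod_{\ell\in X}i_\ell\,o_{F(\ell)}=(-1)^{\operatorname{cyc}X}\prod_{\ell\in X}o_\ell\,i_\ell.\tag{3}$$

For a port $p$, let $\omega_p$ be the product of its symbols, taken in a fixed order of the lanes. Its parity is that of the marked type of $p$.

Group the left side of (3) by tiles, in the order $t_0,\dots,t_n$. A marked tile $\theta$ contributes $\varepsilon_\theta\prod_p\omega_p$, where $p$ runs through its ports and $\varepsilon_\theta=\pm1$ depends only on $\theta$.

Group the right side by cables. A cable of marked type $\delta$, with $+$-port $p$ and $-$-port $p'$, contributes $\eta_\delta\,\omega_p\omega_{p'}$, where $\eta_\delta=\pm1$ depends only on $\delta$.

Let $W$ list all ports in tile order, with the letter $z_\delta$ for a $+$-port and $\bar z_\delta$ for a $-$-port. The cables form a pairing $M$ of $W$. Comparing the two sides of (3) gives

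$$(-1)^{\operatorname{cyc}X}=\operatorname{sign}(M)\prod_{\text{tiles}}\varepsilon_\theta\prod_{\text{cables}}\eta_\delta .$$

Let $m_\theta$ be the product of the letters of the ports of $\theta$, multiplied by $\varepsilon_\theta$ and by $\eta_\delta$ for each of its $+$-ports. By Lemma 8.3, for a fixed sequence $\theta_0,\dots,\theta_n$ of marked tiles, the sum of $(-1)^{\operatorname{cyc}X}$ over all ways to connect them is $\mathbb E(m_{\theta_0}\cdots m_{\theta_n})$.

Let $R$ be the weighted sum of the $m_\theta$ over the marked root tiles, and $P$ their sum over the other marked tiles. The claim follows from (2). ∎

For example, take one cable type with one lane and two tiles, each having one port for each end. The non-root tile forwards the lane. The root tile has weight 1 and does not forward it. Then $R=z_0\bar z_0$ and $P=z_0\bar z_0-z_1\bar z_1$, where $z_1$ and $\bar z_1$ are odd. The formula gives $(n+1)!-n\cdot n!=n!$, the number of lists on $n$ cells.

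### 8.2 Computing a recurrence

Let $y=(y_1,\dots,y_q)$ list the even generators. Let $i'$ be the index of the partner of $y_i$, where $z_\delta$ and $\bar z_\delta$ are partners.

**Lemma 8.5.** *Given $G\in\mathbb Q[n,y]$ and $P_0\in\mathbb Q[y]$, it is decidable whether $u_n=\mathbb E\big(G(n,y)P_0^n\big)$ is zero for all $n\ge0$.*

*Proof.* Put $D_ig=\partial g/\partial y_i-y_{i'}g$. These operators commute. Checking on monomials shows that $\mathbb E(D_ig)=0$ for every polynomial $g$. If $1_i$ is the $i$-th unit vector, it follows that $\mathbb E(y^cD_ig)=-c_i\,\mathbb E(y^{c-1_i}g)$. Iterating, we get

$$\mathbb E(y^cD^eg)=0\ \text{ unless } e\le c,\qquad\qquad \mathbb E(y^cD^cg)=(-1)^{|c|}\,c!\;\mathbb E(g).\tag{4}$$

Let $g_n=G(n,y)P_0^n$. Put $\kappa=\deg G+(q+1)(\deg P_0+1)$, giving the zero polynomial degree 0, and put $N=\kappa^{q+1}$.

For every polynomial $K(n,y)$ and all $n>j$,

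$$D_i\big(KP_0^{\,n-j}\big)=\big(P_0\,\partial_iK+(n-j)K\,\partial_iP_0-y_{i'}KP_0\big)\,P_0^{\,n-j-1}.$$

The new factor has total degree at most $\deg K+\deg P_0+1$. Hence, for $a,b\in\{0,\dots,N\}$ and $e\in\{0,\dots,N\}^q$, we can compute a polynomial $K_{a,b,e}(n,y)$ of total degree at most $\kappa N$ such that

$$n^aD^eg_{n+b}=K_{a,b,e}(n,y)\,P_0^{\,n-qN}\qquad\text{for all } n\ge qN.$$

There are $(N+1)^{q+2}$ triples $(a,b,e)$. The polynomials lie in a space of dimension at most

$$(\kappa N+1)^{q+1}\le N(N+1)^{q+1}.$$

So we can compute a non-trivial relation $\sum\gamma_{a,b,e}K_{a,b,e}=0$. It gives $\sum\gamma_{a,b,e}\,n^aD^eg_{n+b}=0$ for all $n\ge qN$.

Let $c$ be minimal among the vectors $e$ that occur with a non-zero coefficient. Multiply the relation by $y^c$ and apply $\mathbb E$. By (4), only the terms with $e=c$ survive, so

$$\sum_b\Big(\sum_a\gamma_{a,b,c}\,n^a\Big)u_{n+b}=0\qquad\text{for all } n\ge qN.$$

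Let $b^*$ be the largest $b$ whose coefficient is a non-zero polynomial. Choose an integer $n_0\ge qN$ above all real roots of this polynomial. For $n\ge n_0$, the term $u_{n+b^*}$ is a linear combination of earlier terms. So the sequence vanishes iff $u_0,\dots,u_{n_0+N}$ vanish, and these terms are computable. ∎

*Proof of Theorem 8.2.* Take $R$ and $P$ from Lemma 8.4. Write $P=P_0+P_1$, where $P_0\in\mathbb Q[y]$ and every monomial of $P_1$ contains an odd generator. If $J$ is the number of odd generators, then $P_1^{J+1}=0$. Since $P_0$ is central,

$$RP^{n+J}=\Big(\sum_{j=0}^{J}\binom{n+J}{j}RP_1^{\,j}P_0^{\,J-j}\Big)P_0^n .$$

Applying $\mathbb E$ to the odd generators in the bracket leaves a polynomial $G\in\mathbb Q[n,y]$ with $s_{n+J}=\mathbb E(GP_0^n)$. Apply Lemma 8.5, and test $s_0,\dots,s_{J-1}$ directly. ∎

## 9 From Heaps to Assemblies

Fix $w'$ and $\Delta$, and a set of $2\Delta(\Delta+w'+2)+1$ colours. View a state as a relational structure with unary relations for the cells, for $\mathsf{nil}$ and for the variables, and with a binary relation for each of the $k$ fields. The *type* of an element, or of an ordered pair of distinct elements, is the set of atomic formulas that it satisfies.

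### 9.1 Codes

A *code tree* is an ordered binary tree whose nodes are either blank or *elements*. An element $a$ carries a type, a colour and a *register* in $\{0,\dots,w'\}$. It also carries two partial functions with pair types as values:

- Its *links* are indexed by registers. Link $\rho$ describes the pair $(a,b)$, where $b$ is the nearest proper ancestor with register $\rho$.
- Its *ports* are indexed by colours.

A *wiring* is a perfect matching on the ports. It must match port $c$ of $a$ with a port of an element $b$ of colour $c$, namely the port indexed by the colour of $a$. The two ports must have converse types, and they describe the pair $(a,b)$. Pairs that are not described satisfy no binary atom.

A code tree is *well formed* if the following conditions hold.

- **(W1)** The ancestor named by each link exists. The type on a link agrees with the types of both its ends, and the type on a port agrees with the type of its owner.
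- **(W2)** No element has a port indexed by its own colour, or by the colour of an ancestor to which it links.
- **(W3)** No type on a port contains a backbone field between the two elements.
- **(W4)** Types, links and ports give each cell exactly one successor in each field, and give other elements none. Each variable, and $\mathsf{nil}$, holds of exactly one element, and $\mathsf{nil}$ is not a cell.

These conditions are MSO-definable on the tree. A *code* is a well-formed code tree with a wiring. By (W2), no pair is described twice. So a code $C$ defines a state $\operatorname{st}(C)$, up to a renaming of locations. By (W3), its backbone is MSO-definable in the code tree.

**Lemma 9.1.** *Every $(w',\Delta)$-sparse state has a code.*

*Proof.* Take a rooted binary tree decomposition of $H$, of width at most $w'$, in which each node is the topmost bag of at most one vertex. Identify each vertex with that node. From the top down, assign registers so that vertices sharing a bag have different registers.

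For an edge $\{a,b\}$ of $H$, one end, say $b$, is an ancestor of the other and lies in all bags between them. So $b$ is the nearest proper ancestor of $a$ with its register, and the edge can be written as a link.

It remains to choose the colours. For each vertex $c$ and each $O$-neighbour $a$ of $c$, draw an arc from $c$ to

- the vertex $a$;
- every $O$-neighbour of $a$ other than $c$;
- every ancestor to which $a$ links.

No loop arises, since $H$ and $O$ share no edge. Out-degrees are at most $\delta=\Delta(\Delta+w'+2)$. So every subgraph has a vertex of degree at most $2\delta$, and there is a proper colouring with $2\delta+1$ colours.

The $O$-neighbours of each vertex now have distinct colours, so the edges of $O$ can be written as ports. The colouring also gives (W2). ∎

### 9.2 Parses as flows

Let $A=P(u,v,\mathbf z)$ be a local call, and let $\lambda$ label some cells with rules reachable from $A$. If $\lambda(a)$ has a call at field $i$, we say that $h(a)_i$ is a *child of $a$ via $i$*. Then $\lambda$ is a parse of $A$ iff the following conditions hold.

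- **(P1)** $s(u)$ is labelled with a rule of $P$.
- **(P2)** Every child of $a$ differs from $a$ and is labelled with a rule of the predicate called.
- **(P3)** $s(u)$ is not a child. Every other labelled cell is a child for exactly one pair $(a,i)$, and then $a$ is its *parent*.
- **(P4)** At each labelled cell, $\pi$ holds, where $p$ denotes the parent, or $s(v)$ at the root.
- **(P5)** The parent function has no cycle.

Whether (P2)–(P4) hold at an element depends only on the equalities between stack values, on its own type and label, and on the pair types and labels of its neighbours. This is where we use locality.

**Lemma 9.2.** *For every counting term $\tau$, one can compute a tile system whose number of acyclic assemblies of size $n$ is*

$$n!\sum_{C}\tau(\operatorname{st}(C)),$$

*where $C$ ranges over the codes with $n+1$ nodes.*

*Proof.* Let $\tau$ have calls $A_1,\dots,A_r$ and formula $\mu$.

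*Labels.* Given a code and a tuple $(\lambda_1,\dots,\lambda_r,\mathbf Y)$, write the tuple into the labels of the elements. At each port, also write the labels of the element to which it is wired. On the resulting tree, $\mu$ and (P1)–(P4) for every $\lambda_j$ are MSO-definable without reference to the wiring. Assume that they hold.

*Lanes.* Give each wire a lane for every $j\in[r]$ and each direction. Give each tree edge a lane for every $j\in[r]$, every register and each direction.

Suppose that $b$ is the parent of $a$ in $\lambda_j$. We define a *route* from $a$ to $b$. If the two are wired, the route is the lane $j$ of that wire, directed towards $b$. If they are linked, the route follows the tree path from $a$ to $b$. On each edge it uses the lane for $j$, the register $\rho$ of the upper one of $a$ and $b$, and the direction of travel.

For every edge of this path, the upper one of $a$ and $b$ is the nearest element above the edge with register $\rho$. So an upward lane determines $b$. A downward lane determines $a$, and therefore also $b$. In both cases the lane determines the rest of the route.

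*Flow.* Map each lane of a route to the next one. Map the last lane of a route ending in $b$ to the first lane of the route from $b$ to its own parent in $\lambda_j$, if there is one. Leave the flow undefined elsewhere. The flow has a cycle iff one of the parent functions has a cycle.

The part of the flow at each node is MSO-definable in the labelled tree, and we add it to the label of that node. The well-formed trees that satisfy $\mu$ and (P1)–(P4), and carry the correct flow, form an MSO-definable set. Take a deterministic bottom-up automaton for this set.

*Tiles.* The cable type of a tree edge records its side, left or right, and the state of the automaton on the subtree below it. The cable type of a wire records the two colours, the pair type and the labels of both elements. Its $+$-end is at the smaller colour.

For each transition of the automaton and each side, take a non-root tile. It has a port for its parent, a port for each child, and the ports listed in its label. Its function is the flow written in its label. For each transition into an accepting state, also take a root tile, which has no parent port. Discard tiles whose flow mentions a missing port.

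Finally, give each tree cable one more upward lane. Every non-root tile forwards this lane from its children to its parent, and root tiles do not forward it.

*Counting.* In an acyclic assembly, the extra lane forces the tree cables to form one tree below the root tile. This tree carries an accepting run. The other cables form a wiring that is consistent with the labels, and acyclicity of the remaining lanes gives (P5). So the assembly determines a code, a tuple counted by $\tau$, and a numbering of the $n$ non-root nodes.

Conversely, these three objects determine the labels at the ports, the flow and the run, and hence exactly one acyclic assembly. ∎

### 9.3 The identity test

**Theorem 9.3 (Identity test).** *There is an algorithm that takes a counting function $f$ and a number $w$, and always terminates. It answers "zero" if $f$ vanishes on all states. It answers "non-zero" if $f$ is non-zero on some state whose backbone has treewidth at most $w$.*

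*Proof.* Take $w'$ and $\Delta$ from Lemma 7.4. Write $f^2=\sum_jc_j\tau_j$ with counting terms $\tau_j$. Form the disjoint union of the tile systems given by Lemma 9.2, and give the root tiles of the $j$-th system weight $c_j$.

An acyclic assembly is connected, so it uses tiles of only one system. Therefore

$$s_n=n!\sum_{C\text{ with } n+1\text{ nodes}}f(\operatorname{st}(C))^2 .$$

If $f$ vanishes everywhere, then all $s_n$ are zero. If $f$ is non-zero on a state of backbone treewidth at most $w$, then some $s_n$ is positive, by Lemmas 7.4 and 9.1. Theorem 8.2 distinguishes the two cases. ∎

## 10 Algorithms for Entailment and Equivalence

### 10.1 Entailment

**Lemma 10.1.** *Assume (A1).*

1. *For negation-free $\psi$, the function $\#\psi$ is a computable counting function.*
2. *Given a bound $m$ for (A3), one can compute a counting function $g_\varphi\ge0$ that is positive exactly on the models of $\varphi$.*

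*Proof.* (1) By induction, we express the value of $\#\psi$ on the restriction of $h$ to a set $X$ as a sum of terms with the extra free variable $X$.

For a local call, $\mu$ says that $X$ is the footprint. For a backbone call, $\mathbf Y$ encodes the labelling, and we use Lemma 7.1. The other atoms are directly definable. Conjunction and disjunction become product and sum. For $*$, we add two counted set variables that partition $X$. At the end we require $X=\operatorname{dom}h$.

(2) Let $\mathcal N$ be the set of non-backbone calls that occur under a negation in $\varphi$. Let $\nu:\mathcal N\to\{0,\dots,m\}$, and let $J$ be a set of occurrences of the remaining non-backbone calls.

The term $\tau_{\nu,J}$ counts the tuples that consist of $\nu(A)$ pairwise distinct parses of each $A\in\mathcal N$ and one parse for each occurrence in $J$, and that satisfy the MSO translation of $\varphi$. In this translation, $*$ quantifies over partitions of the current set of cells, and backbone calls are defined by Lemma 7.1. Any other call holds on a set iff that set is the footprint of a parse listed for it.

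Let $L_i$ be the polynomial of degree $m$ with $L_i(j)=[i=j]$ for $0\le j\le m$. Each $N_A$ is a counting term, so

$$g_\varphi=\sum_{\nu,J}\tau_{\nu,J}\prod_{A\in\mathcal N}L_{\nu(A)}(N_A)$$

is a counting function. The product equals 1 if $\nu(A)=N_A$ for all $A\in\mathcal N$, and 0 otherwise. In the first case, every counted tuple lists all parses of the calls in $\mathcal N$, so these calls are evaluated exactly.

The remaining non-backbone calls occur under no negation and are under-approximated. So $g_\varphi>0$ implies $\varphi$. Conversely, a satisfying evaluation of $\varphi$ uses each such occurrence on at most one sub-heap. Choosing a parse for each occurrence that is used gives a counted tuple. ∎

We can now state the main result.

**Theorem 10.2 (Decidability of entailment).** *There is an algorithm that decides $\varphi\models\psi$ for every overlay query. The bounds in (A3) and (A4) need not be supplied. Moreover, under (A1) and (A2), it is decidable whether (A3) and (A4) hold with a given bound.*

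*Proof.* A local call $A$ satisfies $N_A\le m$ iff $\prod_{j=0}^m(j-N_A)$ vanishes on all states. This is decided by Theorem 9.3 with an empty backbone and $w=0$. Trying $m=0,1,\dots$ finds a bound for (A3), and hence $g_\varphi$.

By (A2), every multiple of $g_\varphi$ vanishes on states of backbone treewidth greater than $w$. So Theorem 9.3 decides whether such a multiple is identically zero.

The function $g_\varphi\prod_{j=0}^m(j-\#\psi)$ is identically zero iff $\#\psi\le m$ on the models of $\varphi$. So we can test a proposed bound for (A4), and find one by search. For such a bound $m$,

$$\varphi\models\psi\quad\text{iff}\quad g_\varphi\prod_{j=1}^m(j-\#\psi)\ \text{ is identically zero.}\qquad∎$$

**Corollary 10.3.** *Satisfiability and entailment are decidable for arbitrary formulas built with $*,\wedge,\vee,\neg$ from calls over deterministic local rules.*

*Proof.* Take $B=\emptyset$. Determinism gives (A3) with bound 1, and $\varphi\models\varphi'$ iff $\varphi\wedge\neg\varphi'\models\mathsf{nil}\ne\mathsf{nil}$. ∎

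By Example 4.5, this decidable logic has satisfiable formulas whose models all have large treewidth and many dangling pointers. This answers the second question of [19].

### 10.2 Equivalence

For identities that are linear in the numbers of parses, locality is not needed.

**Theorem 10.4 (Decidability of equivalence).** *Let $\varphi$ and $\psi$ be disjunctions of symbolic heaps over any progressing and connected SID. It is decidable whether $\#\varphi=\#\psi$ on all states. In particular, equivalence is decidable if $\varphi$ and $\psi$ are unambiguous.*

*Proof.* Take $B=[k]$, so that all calls are backbone calls. By Lemma 10.1, $f=\#\varphi-\#\psi$ is a counting function. Let $v$ be the largest number of variables in a rule. We show that if $f\neq0$, then $f$ is non-zero on a state of treewidth at most $v+|\mathbf x|$. Theorem 9.3 then applies.

Fix the stack and the set $V$ of cells of a state on which $f$ is non-zero. Let $S$ be the set of all slots, and let $D$ consist of $V$ and the stack values. As a function of the slots, $f$ is a combination of indicators that a forest of shapes partitioning $V$ is realized.

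By Lemma 7.3, $f$ is non-zero on a generic solution $h$ of a system of one such forest. Consider the classes of Section 7.1 for this forest, after adding the equalities chosen for the system. Distinct determined classes have distinct values under $h$.

Give each node $a$ a bag. It contains the stack values, and the values of the determined classes that contain a variable of $a$. So it has at most $v+|\mathbf x|+1$ elements, and it contains $a$ and all fields of $a$.

Consider a class that contains no stack value. Its edges join variables of one node or of adjacent nodes, or attach a slot or a cell to a single variable. Hence the nodes whose bags contain its value are connected. Joining the trees of the forest arbitrarily gives a tree decomposition of width at most $v+|\mathbf x|$. ∎

Unambiguity cannot be omitted from the last claim. Entailment is undecidable for these rules [9], and $\varphi\models\psi$ iff $\varphi\vee\psi$ is equivalent to $\psi$.

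## 11 Conclusion

Entailment between user-defined predicates can be decided without bounding the treewidth of the heap or the number of dangling pointers. Besides one backbone of bounded treewidth, it suffices that the rules are local and that the local predicates to be refuted have bounded ambiguity. Theorems 5.1 and 5.2 show that both conditions are needed. For equivalence of unambiguous symbolic heaps, progress and connectivity alone suffice.

Three problems remain open. First, our procedure passes through MSO, and we do not know the complexity of the fragment. Second, we can test any given bound on the ambiguity, but we do not know whether the existence of a bound is decidable. Third, the unguarded magic wand is undecidable already with list segments [6], and it is unclear which restricted wands are compatible with overlays.
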